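\documentclass[twoside,12pt]{article}
\usepackage{a4wide,amsmath,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newenvironment{proof}{\par\medbreak\noindent{\bf Proof.}\enspace}%
{\unskip\nobreak\hfill$\square$\par\medskip}
\parskip=\smallskipamount

\title{\bfseries Neighborly cubical polytopes\\ from the Klee--Minty cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The Klee--Minty cube has neighborly cubical shadows: for $n\ge d\ge 2r+2$, the map
\[
x\ \longmapsto\ \sum_{k=1}^n 3^{(d+1)k}\,x_k\,(1,k,\ldots,k^{d-1})
\]
takes the $n$-dimensional Klee--Minty cube to a cubical $d$-polytope, and it
preserves the $r$-skeleton. This gives a short, self-contained proof of the
existence theorem of Joswig \& Ziegler.

Both properties follow from one count of sign changes in the kernel of the map.
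The proof needs no Gale duality, oriented matroids, normal vectors or
perturbations.
\end{abstract}

\section{Introduction.}

A polytope is {\em cubical\/} if its proper faces are combinatorial cubes. A
cubical $d$-polytope is {\em neighborly\/} if its faces of dimension less than
$\lfloor\frac d2\rfloor$ form the same complex as those of an $n$-cube, for some
$n\ge d$. Babson, Billera \& Chan~\cite{BBC} found spheres of this kind and asked
for polytopes. Joswig \& Ziegler~\cite[Sect.~6]{JZ} supplied them, for all
$n\ge d\ge2$, as projections of combinatorial $n$-cubes. Their cube is given by
a triangular matrix of binomial coefficients with a small parameter on the
diagonal, and they analyze it by means of alternating oriented matroids. Joswig
\& R\"orig~\cite{JR} later related the two constructions.

The simplest earlier proof that we know is due to Sanyal \&
Ziegler~\cite[Sect.~3]{SZ}; see \cite{MPP} for an extension to other products.
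It takes a neighborly simplicial $(d-2)$-polytope in general position, builds
its Gale transform into a partly bidiagonal matrix, and chooses right-hand sides
by a theorem on deformed products. The Projection Lemma of~\cite{Z2}, which
rests on the Farkas Lemma, then turns the survival of a face into a positive
spanning condition on facet normals. This condition is verified by Gale duality
and a perturbation argument. A further general position argument controls the
remaining faces.

Here we work with the fibers of the projection instead, and none of these tools
is required. The cube is that of Klee \& Minty~\cite{KM}, the same for all~$d$
(Section~\ref{sec:cube}). The projection is a Vandermonde matrix with rescaled
columns. Call an entry of a vector {\em dominant\/} if it is more than three
times as large as the next one, in absolute value. We show in
Section~\ref{sec:signs} that the dominant entries of a non-zero kernel vector
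change sign at least $d$ times. A step along a vector with a positive dominant
entry, other than the last entry, leads closer to {\em both\/} facets of an
opposite pair, so it cannot start on either of them. Hence points of
low-dimensional faces are alone in their fibers. The same count shows that the
image is cubical (Section~\ref{sec:main}).

The planar case has a longer history. Polytopes with exponentially large
$2$-dimensional shadows go back to Murty~\cite{Mu} and Goldfarb~\cite{Go}; see
Amenta \& Ziegler~\cite{AZ}. G\"artner, Helbling, Ota \& Takahashi~\cite{GHOT}
showed that the Klee--Minty cube itself projects to a $2^n$-gon. They also use
geometrically increasing weights, and they compute a supporting functional for
each vertex. Theorem~\ref{thm:main} extends their result to all dimensions.

Two further ideas are borrowed. Testing the survival of a face on the kernel of
a projection is familiar from sparse recovery; Donoho \&
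Tanner~\cite[Sect.~2]{DT} do this for orthants and standard cubes. And a
polynomial with prescribed sign changes is the classical tool for dependences on
the moment curve, and for the neighborliness of cyclic polytopes \cite{Gr,Z}.
Our contribution is a version of this sign count for dominant entries, together
with the observation that on the Klee--Minty cube it yields the whole theorem.

\section{The Klee--Minty cube.}\label{sec:cube}

We use only the basic properties of faces \cite{Gr,Z}. The non-empty faces of a
polytope given by inequalities are the non-empty subsets obtained by requiring
equality in some of them. Equivalently, they are the non-empty convex subsets
that contain the endpoints of a segment in the polytope whenever they contain an
inner point of it. If $\pi$ is linear and $G$ is a face of $\pi(P)$, then
$P\cap\pi^{-1}(G)$ is a face of~$P$.

With the convention $x_0:=0$, the {\em Klee--Minty cube\/} $C^n\subseteq\R^n$ is
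given, in the form of~\cite{AZ}, by
\[
\tfrac13x_{k-1}\ \le\ x_k\ \le\ 1-\tfrac13x_{k-1}\qquad\textrm{for }1\le k\le n.
\]
The $k$-th pair of inequalities has the slacks
\[
s_k^+(x)\ :=\ x_k-\tfrac13x_{k-1},\qquad s_k^-(x)\ :=\ 1-x_k-\tfrac13x_{k-1}.
\]
For any two points $x$ and $x'=x+y$ we thus have
\begin{equation}\label{eq:slack}
s_k^\pm(x')-s_k^\pm(x)\ \ =\ \ -\tfrac13y_{k-1}\pm y_k .
\end{equation}
An index $k$ is {\em free\/} for a face $F$ if neither $s_k^+$ nor $s_k^-$
vanishes identically on~$F$. The following is well-known.

\begin{Lemma}\label{lem:cube} {\bf (Faces of the Klee--Minty Cube)}\\
$C^n$ is a combinatorial $n$-cube. The dimension of a non-empty face is the
number of its free indices.
\end{Lemma}

\begin{proof}
If $0\le x_{k-1}\le1$, then the $k$-th pair of inequalities confines $x_k$ to a
subinterval of $[0,1]$ of positive length. By induction on~$k$, the recursion
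\begin{equation}\label{eq:param}
x_k\ \ =\ \ \tfrac13x_{k-1}+u_k\,(1-\tfrac23x_{k-1})
\end{equation}
therefore defines a bijection $u\mapsto x$ from $[0,1]^n$ to~$C^n$. Here
$s_k^+(x)=0$ is equivalent to $u_k=0$, and $s_k^-(x)=0$ to $u_k=1$. So we get an
isomorphism of face lattices, under which the free indices of a face are the
coordinates that vary on the corresponding face of~$[0,1]^n$.
\end{proof}

\section{Sign changes.}\label{sec:signs}

Let $n\ge d\ge2$, put $q:=3^{d+1}$, and define $\pi:\R^n\to\R^d$ by
\begin{equation}\label{eq:pi}
\pi(x)\ \ :=\ \ \sum_{k=1}^n q^k\,x_k\,(1,k,k^2,\ldots,k^{d-1}).
\end{equation}
For $y\in\R^n$ we call the index $k\in\{1,\ldots,n\}$, and the entry $y_k$,
{\em dominant\/} if $|y_k|>3|y_{k+1}|$, where $y_{n+1}:=0$.

\begin{Lemma}\label{lem:signs} {\bf (Alternation of Dominant Entries)}\\
If $y\ne0$ and $\pi(y)=0$, then there are dominant indices
$k_1<k_2<\cdots<k_{d+1}$ such that $y_{k_1},y_{k_2},\ldots,y_{k_{d+1}}$
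alternate in sign.
\end{Lemma}

\begin{proof}
Suppose that the sequence of dominant entries has at most $d-1$ sign changes.
Placing one simple root at each change, we obtain a polynomial $p\neq0$ of
degree at most $d-1$, with all its roots in $\Z+\frac12$, such that $p(k)y_k>0$
for every dominant~$k$. Put
\[
w_k\ :=\ q^k\,p(k)\,y_k\qquad\textrm{and}\qquad W\ :=\ \sum_{k=1}^n|w_k|\ >\ 0.
\]
From $\pi(y)=0$ we get $\sum_k w_k=0$. So the negative $w_k$ account for exactly
half of~$W$.

Each root $\tau$ of $p$ has distance at least $\frac12$ from every integer, so
$|k-\tau|\le|k+1-\tau|+1\le3\,|k+1-\tau|$. Hence $|p(k)|\le3^{d-1}|p(k+1)|$ for
all integers~$k$. Now if $w_k<0$, then $k$ is not dominant, so
$0<|y_k|\le3|y_{k+1}|$. In this case $k<n$, and
\[
|w_k|\ \ \le\ \ \frac{3^{d-1}\cdot3}{q}\,|w_{k+1}|\ \ =\ \ \tfrac13|w_{k+1}|.
\]
Summing over all $k$ with $w_k<0$ gives $\frac12W\le\frac13W$, a contradiction.
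\end{proof}

\section{The main theorem.}\label{sec:main}

We can now prove the theorem of Joswig \& Ziegler, in the following explicit
form.

\begin{Theorem}\label{thm:main} {\bf (Neighborly Cubical Shadows)}\\
Let $r\ge0$ and $n\ge d\ge2r+2$. Let $C^n$ be the Klee--Minty cube and $\pi$ the
linear map~\eqref{eq:pi}. Then $P:=\pi(C^n)$ is a cubical $d$-polytope, and
$\pi$ restricts to an isomorphism from the $r$-skeleton of $C^n$ to the
$r$-skeleton of~$P$.
\end{Theorem}

\begin{proof}
We examine the fibers of $\pi$ in (A), and read off the two assertions in (B)
and~(C).
\smallskip

{\bf (A) } {\em Let $x\ne x'$ be points of $C^n$ with $\pi(x)=\pi(x')$. Then\\
{\bf (i)} every face that contains $x$ has dimension at least
$\lfloor\frac d2\rfloor$, and\\
{\bf (ii)} every face that contains both $x$ and $x'$ has dimension at least
$d+1$.}

By Lemma~\ref{lem:cube} it suffices to count free indices. Apply
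Lemma~\ref{lem:signs} to $y:=x'-x$, and let $k$ be one of $k_1,\ldots,k_d$. Then
$k<n$. Since $k$ is dominant, both numbers $-\frac13y_k\pm y_{k+1}$ have the
sign of~$-y_k$. Thus \eqref{eq:slack} gives
\[
\begin{array}{ll}
s_{k+1}^\pm(x)\ >\ s_{k+1}^\pm(x')\ \ge\ 0 & \quad\textrm{if }y_k>0,\\[1mm]
s_{k+1}^\pm(x')\ >\ s_{k+1}^\pm(x)\ \ge\ 0 & \quad\textrm{if }y_k<0.
\end{array}
\]
In the first case $k+1$ is free for every face that contains~$x$. As the signs
alternate, this case occurs at least $\lfloor\frac d2\rfloor$ times, which
proves~{\bf(i)}.

For a face that contains both points, all $d$ indices $k_1+1,\ldots,k_d+1$ are
free. So is the smallest index $j$ with $y_j\ne0$, because
$s_j^\pm(x')-s_j^\pm(x)=\pm y_j\ne0$. Since $j\le k_1$, we have found $d+1$
different free indices, which proves~{\bf(ii)}.
\smallskip

{\bf (B) } {\em $P$ is a cubical $d$-polytope.}

By (ii), $\pi$ is injective on every face of dimension at most~$d$. As $n\ge d$,
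the cube has a $d$-face, so $\dim P=d$. Let $G$ be a proper face of~$P$. The
face $\widehat G:=C^n\cap\pi^{-1}(G)$ contains no $d$-face, since its image $G$
has dimension less than~$d$. Hence $\dim\widehat G<d$, and
$\pi:\widehat G\to G$ is an affine isomorphism. So $G$ is a combinatorial cube.
\smallskip

{\bf (C) } {\em The $r$-skeleton is preserved.}

Let $F$ be a face of $C^n$ with $\dim F\le r<\lfloor\frac d2\rfloor$. By (i), no
point of $F$ shares its image with another point of~$C^n$. Thus $\pi$ is
injective on~$F$, and $C^n\cap\pi^{-1}(\pi(F))=F$. If $a,b\in C^n$ and
$0<\lambda<1$ satisfy $\lambda\pi(a)+(1-\lambda)\pi(b)\in\pi(F)$, then
$\lambda a+(1-\lambda)b\in F$, and so $a,b\in F$. Hence $\pi(F)$ is a face
of~$P$, of the same dimension as~$F$.

Conversely, by (B) every face $G$ of $P$ with $\dim G\le r$ is the image of the
face $\widehat G$, which has the same dimension. So $F\mapsto\pi(F)$ and
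$G\mapsto\widehat G$ are mutually inverse, inclusion-preserving maps between the
two $r$-skeleta.
\end{proof}

\section{Comments.}

{\bf (1) } The map $\pi$ is onto. After a linear change of coordinates in $\R^n$
it is therefore the projection to the last $d$ coordinates, as in \cite{JZ}
and~\cite{SZ}.
\medskip

{\bf (2) } The vertices of $C^n$ arise from \eqref{eq:param} for
$u\in\{0,1\}^n$, so their coordinates satisfy $3^{k-1}x_k\in\Z$. Thus the $2^n$
vertices of $P$ have integer coordinates between $0$ and $2n^{d-1}q^n$, which
take $O(dn)$ bits each. For instance, the points
\[
\sum_{k=1}^n 243^k\,x_k\,(1,k,k^2,k^3),\qquad\textrm{where }
x_k\in\{\tfrac13x_{k-1},\,1-\tfrac13x_{k-1}\},
\]
are the vertices of a cubical $4$-polytope with the graph of the $n$-cube, for
every $n\ge4$.
\medskip

{\bf (3) } Besides existence, \cite{JZ} and \cite{SZ} give combinatorial
descriptions of the facets of their polytopes. The proof above does not need
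such a description. We have not derived one for~$P$, nor compared its
combinatorial type with theirs.

\end{document}
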